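\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A monotonicity formula for the Helmholtz equation]
{A monotonicity formula for the Helmholtz equation with electromagnetic potentials in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the a priori estimates of Barcel\'o, Fanelli, Ruiz and Vilela for the electromagnetic Helmholtz equation outside a Lipschitz obstacle, in dimension $n\geq3$. No weight has to be constructed: by the dilation identity, the Morrey quotient to be bounded increases with the radius, up to error terms, and it vanishes at infinity. The estimate for the Dirichlet problem is obtained in full, with constants independent of the dimension. The estimate for general boundary data is obtained with one additional boundary term, and an example shows that this term cannot be omitted.
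\end{abstract}


\maketitle

\section{Introduction}\label{sec:intro}

This note is about the equation
\begin{equation}\label{eq:helm}
  (\Delta_A-V(x))u+(k^2+i\epsilon)u=f
  \quad\text{in }E=\R^n\setminus\overline\Omega,
\end{equation}
where $n\geq3$, $\Omega$ is a bounded Lipschitz domain, $k\neq0$ and $\epsilon$ are real, and
\begin{equation*}
  \nabla_A=\nabla-iA,\qquad \Delta_A=\nabla_A\cdot\nabla_A,
  \qquad A:\R^n\to\R^n,\qquad V:\R^n\to\R.
\end{equation*}
We look for estimates of Agmon--H\"ormander type \cite{AH} valid at every frequency. In the whole space, Perthame and Vega \cite{PV} proved them for $A\equiv0$ by refining the multiplier method of Morawetz \cite{M}, and Fanelli \cite{F} included a magnetic field. Barcel\'o, Fanelli, Ruiz and Vilela \cite{BFRV} treated exterior domains. Later, Cacciafesta, D'Ancona and Luc\`a \cite{CDL} allowed a variable principal part outside a star-shaped obstacle, and D'Ancona \cite[Section 2]{D} gave a streamlined version of the method, in the whole space and for large frequencies.

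These proofs share one scheme. One derives an identity involving two arbitrary weights $\phi,\varphi$. One then chooses them piecewise, for each radius $R$, so that the Hessian of $\phi$ and a fourth order distribution such as $\Delta(\Delta\phi+2\varphi)$ have the right signs and sizes. Our purpose is to prove the estimates of \cite{BFRV} without this scheme. For a solution of $\Delta u+k^2u=0$, the dilation identity shows that
\begin{equation*}
  \frac1R\int_{|x|<R}\left(|\nabla u|^2+k^2|u|^2\right)
  +\frac{n-1}{2R^2}\int_{|x|=R}|u|^2
\end{equation*}
is a nondecreasing function of $R$. This is the quantity we have to bound. For equation \eqref{eq:helm} it tends to zero at infinity, so it suffices to integrate the error terms in its derivative.

We need some definitions to state the results. Fix $y\notin\partial E$ and put
\begin{equation*}
  r=|x-y|,\quad \omega=\frac{x-y}r,\quad
  E_R=E\cap\{r<R\},\quad S_R=E\cap\{r=R\}.
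\end{equation*}
We write $\partial_r=\omega\cdot\nabla$, and $\nabla_A^\bot u$ for the part of $\nabla_Au$ orthogonal to $\omega$. On $\partial E$, $\eta$ is the unit normal pointing out of $E$, $\nabla_A^\eta u=\eta\cdot\nabla_Au$, and $\nabla_A^\tau u$ is the part of $\nabla_Au$ orthogonal to $\eta$. As in \cite{FV}, the magnetic field enters only through the vector $B_\tau$, where
\begin{equation*}
  B_\tau^j=\sum_{l=1}^n\omega_l\left(\partial_lA^j-\partial_jA^l\right),
  \qquad B_\tau\cdot\omega=0.
\end{equation*}
The subscripts $\pm$ denote positive and negative parts. The following regularity is assumed throughout.

\smallskip
{\bf (R1)} $A\in L^2_{\rm loc}(\R^n)$, and multiplication by $A$ is bounded from $H^1_0(E)$ to $L^2(E)$. The potential $V$ and the distributions $\partial_rV$, $B_\tau$ are locally integrable functions on $\R^n\setminus\{y\}$, and $V_-\in L^\infty(E)$.

\smallskip
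{\bf (R2)} A \emph{solution} is a weak solution such that $u,\nabla_Au,|V|^{1/2}u\in L^2(E)$, and $u\in H^s$ near $\partial E$ for some $s>\frac32$.

\smallskip
These conditions are contained in the setting of \cite{BFRV}, whose hypotheses (H1), (H2) identify the Sobolev spaces of $-\Delta_A+V$ with the usual ones. In particular, they give $\|\nabla_Av\|_{L^2}\lesssim\|v\|_{H^1}$ on $H^1_0(E)$, and hence the bound on $A$.

Finally, let $\|F\|_{L^p_rL^\infty}=(\int_0^\infty\sup_{r=s}|F|^p\,ds)^{1/p}$ and
\begin{equation*}
  N(f)=\sum_{j\in\mathbb Z}\Big(2^{j+1}\int_{E\cap\{2^j\leq r<2^{j+1}\}}|f|^2\Big)^{\frac12},
  \qquad
  \Lambda=\left(|\epsilon|+k^2+\|V_-\|_{L^\infty(E)}\right)^{\frac12}.
\end{equation*}
The Cauchy--Schwarz inequality on each dyadic shell gives
\begin{equation}\label{eq:dual}
  \int_E|fv|\leq N(f)\Big(\sup_{s>0}\frac1s\int_{E_s}|v|^2\Big)^{\frac12}.
\end{equation}
The interior terms to be estimated are collected in
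\begin{align*}
  \mathcal M(u)={}&\int_E\frac{|\nabla_A^\bot u|^2}r
  +\sup_{R>0}\left(\frac1R\int_{E_R}\left(|\nabla_Au|^2+k^2|u|^2\right)
  +\frac1{R^2}\int_{S_R}|u|^2\right)\\
  &+(n-3)\int_E\frac{|u|^2}{r^3}
  +\sup_{R>0}\frac1R\int_{E_R}V_-|u|^2+\int_E(\partial_rV)_-|u|^2,
\end{align*}
where the term with the factor $n-3$ is absent if $n=3$. The letter $C$ denotes absolute constants.

We begin with the Dirichlet problem.

\begin{theorem}\label{thm:dir}
Assume that
\begin{align}
  \|r^{\frac32}B_\tau\|_{L^2_rL^\infty}+\|r^2(\partial_rV)_+\|_{L^1_rL^\infty}
  +\|rV_+\|_{L^1_rL^\infty}&\leq\tfrac16 &&\text{if }n=3,\label{eq:small3}\\
  \|r^2B_\tau\|_{L^\infty}+\|r^3(\partial_rV)_+\|_{L^\infty}
  +\|r^2V_+\|_{L^\infty}&\leq\tfrac16 &&\text{if }n\geq4.\label{eq:small4}
\end{align}
Then every solution of \eqref{eq:helm} which vanishes on $\partial E$ satisfies
\begin{equation}\label{eq:dir}
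  \mathcal M(u)+\int_{\partial E}(\omega\cdot\eta)_-|\nabla_A^\eta u|^2
  \leq C\frac{\Lambda^2}{k^2}N(f)^2
  +C\int_{\partial E}(\omega\cdot\eta)_+|\nabla_A^\eta u|^2.
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{BFRV}, with the value $\frac16$ for the small constant left unspecified there. All references to \cite{BFRV} are to its arXiv version.
\end{remark}

For a strictly star-shaped obstacle no boundary condition is needed.

\begin{theorem}\label{thm:gen}
Assume \eqref{eq:small3} or \eqref{eq:small4}, according to the dimension, and let $\omega\cdot\eta\leq-\beta<0$ on $\partial E$. Let $A,V\in L^\infty(\partial E)$, in the sense that they are bounded near $\partial E$ and have nontangential limits almost everywhere on it. Then every solution of \eqref{eq:helm} satisfies
\begin{align}\label{eq:gen}
  \mathcal M(u)&+\beta\int_{\partial E}\left(|\nabla_A^\eta u|^2+k^2|u|^2\right)\\
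  &\leq C\frac{\Lambda^2}{k^2}N(f)^2
  +\frac C\beta\int_{\partial E}\left(|\nabla_A^\tau u|^2
  +\Big(\frac{n^2}{r^2}+V_+\Big)|u|^2\right)+C\Lambda\mathcal F,\nonumber
\end{align}
where $\mathcal F=\left|\int_{\partial E}\overline u\,\nabla_A^\eta u\right|$.
\end{theorem}

\begin{remark}[The boundary flux]
Theorem 1.3 of \cite{BFRV} states two estimates, (1.14) and (1.15), without the term $\mathcal F$. If $\mathcal F=0$, as for homogeneous Dirichlet or magnetic Neumann conditions, both follow from \eqref{eq:gen}. The first is immediate. For the second, write $\nabla_A=\nabla-iA$ on $\partial E$ and, for large $k$, absorb the boundary terms in $|u|^2$ on the left. For arbitrary data, Young's inequality gives
\begin{equation*}
  C\Lambda\mathcal F\leq\frac\beta2\int_{\partial E}|\nabla_A^\eta u|^2
  +\frac{C^2\Lambda^2}{2\beta}\int_{\partial E}|u|^2.
\end{equation*}
Hence \cite[(1.14)]{BFRV} holds with a constant in front of $\int_{\partial E}|u|^2$ which grows like $1+\Lambda^2$, as in the inequality of Morawetz and Ludwig \cite{ML}.

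This correction is necessary. Let $n=3$, $y=0$, $\Omega=\{r<1\}$, $A=0$, $V=f=0$, $\epsilon>0$, and
\begin{equation*}
  u=r^{-1}e^{i\kappa(r-1)},\qquad \kappa^2=k^2+i\epsilon,\quad\Im\kappa>0.
\end{equation*}
On $\partial E$ we have $u=1$, $\nabla^\tau u=0$ and $|\nabla^\eta u|^2=|i\kappa-1|^2\geq\Lambda^2/2$. So the constant in \cite[(1.14)]{BFRV} must grow like $\Lambda^2$. The right-hand side of \cite[(1.15)]{BFRV} vanishes for every $k$, so that estimate is false for arbitrary boundary data.
\end{remark}

\begin{remark}[Sources of the argument]
The dilation identity is that of Rellich and Pohozaev; see \cite{ML} for the Helmholtz equation and \cite{FV} for the magnetic term. Reading it as a monotonicity formula is standard in geometric analysis and free boundary problems \cite{P,W}. Its flux through a sphere is the spherical energy used in \cite{K,CV,LLST}. Once integrated, our formula is equivalent to what the weights of \cite{PV,D} produce. The gain is that it is reached without the general identity, the choice of weights, the Hessian or the distributional bi-Laplacian. The three perturbations are then absorbed in a single inequality. Our treatment of the term containing $\epsilon$ is that of \cite{PV,BFRV}.
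\end{remark}

Section \ref{sec:prelim} contains the monotonicity formula, and Section \ref{sec:proof} deduces both theorems from it.

\section{Preliminaries}\label{sec:prelim}

We may assume $y=0$ and $N(f)<\infty$. The computations are first written as for smooth data; Subsection \ref{subsec:rough} justifies them under (R1), (R2). Set $D=\nabla_A$, $U=k^2-V$, $m=\frac{n-1}2\geq1$, and
\begin{equation*}
  Tu=\omega\cdot Du+\frac mru,\qquad
  q=|D^\bot u|^2+m(m-1)\frac{|u|^2}{r^2},\qquad
  p=|Tu|^2+q.
\end{equation*}
The diamagnetic inequality $|\nabla|u||\leq|Du|$ \cite[Theorem 7.21]{LL} and Hardy's inequality give $u/r\in L^2(E)$, so $p\in L^1(E)$. Expanding $|Tu|^2$, and using $\nabla|u|^2=2\Re(\overline uDu)$ and $2m-1=n-2$, we find
\begin{equation}\label{eq:square}
  \dv\left(m|u|^2x/r^2\right)=p-|Du|^2.
\end{equation}
Integration over $E_s$ gives
\begin{equation}\label{eq:sphere}
  \frac1s\int_{E_s}|Du|^2+\frac m{s^2}\int_{S_s}|u|^2
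  \leq\frac1s\int_{E_s}p+\Gamma,
  \qquad \Gamma:=m\int_{\partial E}\frac{|u|^2}{r^2}.
\end{equation}
The error terms, in $E$ and on $\partial E$ respectively, will be
\begin{align*}
  g&=-(\partial_rV)|u|^2+2\Im\left(\overline u\,B_\tau\cdot Du\right)
  +2\Re\left((f-i\epsilon u)\overline{Tu}\right),\\
  b&=2\Re\left(\overline{Tu}\,D^\eta u\right)
  +\left(U|u|^2-|Du|^2+m|u|^2/r^2\right)\omega\cdot\eta.
\end{align*}

\begin{lemma}[Monotonicity formula]\label{lem:mono}
The function $\Phi(s)=\frac1s\int_{E_s}(p+U|u|^2)$ satisfies, for almost every $s>0$,
\begin{equation}\label{eq:mono}
  \Phi'(s)=\frac2s\int_{S_s}q
  +\frac1{s^2}\left(\int_{E_s}rg-\int_{\partial E\cap\{r<s\}}rb\right).
\end{equation}
Consequently, for $R>0$ and $w_R=\min(r/R,1)$,
\begin{equation}\label{eq:int}
  \Phi(R)+\int_{E\setminus E_R}\frac{2q}r=-\int_Ew_Rg+\int_{\partial E}w_Rb.
\end{equation}
\end{lemma}

\begin{proof}
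By the product rule and the commutation relation
\begin{equation*}
  D_j(x\cdot Du)=D_ju+x\cdot D(D_ju)+irB_\tau^ju,
\end{equation*}
we have
\begin{align}
  \dv\left(2\Re(\overline{x\cdot Du}\,Du)-|Du|^2x\right)
  &=(2-n)|Du|^2+2\Re(\overline{x\cdot Du}\,\Delta_Au)\label{eq:rellich}\\
  &\qquad+2r\Im(\overline u\,B_\tau\cdot Du),\nonumber\\
  \dv(\overline u\,Du)&=|Du|^2+\overline u\,\Delta_Au,\label{eq:green}\\
  \dv(U|u|^2x)&=(U-r\partial_rV)|u|^2+2r\Re(Uu\,\overline{Tu}).\label{eq:pot}
\end{align}
Add \eqref{eq:square}, \eqref{eq:rellich}, \eqref{eq:pot} and $2m$ times the real part of \eqref{eq:green}. Since $\Delta_Au+Uu=f-i\epsilon u$, the result is $\dv J=p+U|u|^2+rg$, where
\begin{equation*}
  J=2r\Re\left(\overline{Tu}\,Du\right)+\left(U|u|^2-|Du|^2+m|u|^2/r^2\right)x.
\end{equation*}
On $\partial E$ we have $J\cdot\eta=rb$. Moreover
\begin{equation*}
  2\Re\left(\overline{Tu}\;\omega\cdot Du\right)-|\omega\cdot Du|^2=|Tu|^2-m^2|u|^2/r^2,
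\end{equation*}
so $J\cdot\omega=r(p+U|u|^2-2q)$. The divergence theorem on $E_s$ therefore reads
\begin{equation*}
  s\Phi+\int_{E_s}rg=s\,(s\Phi)'-2s\int_{S_s}q+\int_{\partial E\cap\{r<s\}}rb,
\end{equation*}
which is \eqref{eq:mono}. To get \eqref{eq:int}, integrate over $(R,\infty)$, and use $\Phi(\infty)=0$ and $\int_{\max(r,R)}^\infty rs^{-2}ds=w_R$.
\end{proof}

\section{Proof of Theorems \ref{thm:dir}, \ref{thm:gen}}\label{sec:proof}

\subsection{An estimate common to both theorems}
We shall prove that
\begin{equation}\label{eq:master}
  \mathcal M(u)+\int_{\partial E}b_-
  \leq C\left(\frac{\Lambda^2}{k^2}N(f)^2+\int_{\partial E}b_++\Gamma+\Lambda\mathcal F\right).
\end{equation}

\subsubsection{The potentials and the source}
Put
\begin{equation*}
  L(R)=\Gamma+\frac1R\int_{E_R}\left(|Tu|^2+(k^2+V_-)|u|^2\right)+\int_Ew_R\frac qr,
  \qquad Q(R)=\sup_{s\geq R}L(s).
\end{equation*}
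The function $Q$ is nonincreasing, and it is finite because $w_R/r\leq1/R$. We insert in \eqref{eq:int} the bounds
\begin{equation*}
  2|u||B_\tau\cdot Du|\leq\frac q{2r}+2r|B_\tau|^2|u|^2,
  \qquad |\Im(u\overline{Tu})|\leq|u||Du|.
\end{equation*}
Since $w_R/r=1/R$ on $E_R$, we obtain
\begin{equation}\label{eq:basic}
  \tfrac12L(R)+G(R)\leq\int_Ew_RW|u|^2+2\int_Ew_R|f||Tu|+K,
\end{equation}
where
\begin{gather*}
  G(R)=\int_Ew_R(\partial_rV)_-|u|^2+\int_{\partial E}w_Rb_-,
  \qquad W=2r|B_\tau|^2+(\partial_rV)_++\frac{V_+}r,\\
  K=2|\epsilon|\,\|u\|_{L^2}\|Du\|_{L^2}+\int_{\partial E}b_++\Gamma<\infty.
\end{gather*}
We claim that
\begin{equation}\label{eq:errors}
  \int_Ew_R|f||Tu|\leq N(f)\sqrt{Q(R)},
  \qquad \int_Ew_RW|u|^2\leq\tfrac14Q(R).
\end{equation}
Indeed, $w_R(s)/s=1/\max(s,R)$, so for every $s>0$
\begin{equation}\label{eq:key}
  w_R(s)\left(\frac1s\int_{E_s}p+\Gamma\right)\leq L(\max(s,R))\leq Q(R).
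\end{equation}
The first bound follows from this and \eqref{eq:dual}, because $w_R^2|Tu|^2\leq w_R(s)\,p$ on $E_s$. For $n=3$, the second follows by integrating in $s$, since \eqref{eq:sphere}, \eqref{eq:key} and \eqref{eq:small3} give
\begin{equation*}
  w_R(s)\int_{S_s}|u|^2\leq s^2Q(R),\qquad \|r^2W\|_{L^1_rL^\infty}\leq\tfrac16.
\end{equation*}
For $n\geq4$ we have $r^3W\leq\frac16$ and $m(m-1)\geq\frac34$, so $W|u|^2\leq\frac29\,q/r$ pointwise. This proves the claim.

By \eqref{eq:basic} and \eqref{eq:errors},
\begin{equation}\label{eq:absorb}
  \tfrac12L(R)+G(R)\leq\tfrac14Q(R)+2N(f)\sqrt{Q(R)}+K.
\end{equation}
The right-hand side is nonincreasing in $R$, so it also bounds $\frac12Q(R)$. Hence $Q(R)\leq64N(f)^2+8K$. Returning to \eqref{eq:absorb}, we conclude that
\begin{equation}\label{eq:X}
  X:=\lim_{R\to0}\big(Q(R)+G(R)\big)\leq C\left(N(f)^2+K\right)<\infty.
\end{equation}
By \eqref{eq:sphere}, each supremum in $\mathcal M(u)$ is at most $X$. For the other terms we use $w_R\uparrow1$ as $R\to0$, and $n-3\leq\frac43m(m-1)$. Altogether,
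\begin{equation}\label{eq:MX}
  \mathcal M(u)+\int_{\partial E}b_-\leq4X.
\end{equation}

\subsubsection{The term containing $\epsilon$}
Let $I=\int_E|fu|+\mathcal F$. By \eqref{eq:dual},
\begin{equation*}
  I\leq|k|^{-1}N(f)\sqrt X+\mathcal F.
\end{equation*}
Integrate \eqref{eq:green} over $E$. The imaginary and real parts give
\begin{equation*}
  |\epsilon|\,\|u\|_{L^2}^2\leq I,\qquad
  \|Du\|_{L^2}^2\leq\left(k^2+\|V_-\|_{L^\infty(E)}\right)\|u\|_{L^2}^2+I.
\end{equation*}
Multiplying the second inequality by $\epsilon^2\|u\|_{L^2}^2$ and using the first, we get
\begin{equation*}
  |\epsilon|\,\|u\|_{L^2}\|Du\|_{L^2}\leq\Lambda I
  \leq\frac\Lambda{|k|}N(f)\sqrt X+\Lambda\mathcal F.
\end{equation*}
Insert this in \eqref{eq:X} and absorb $\sqrt X$ by Young's inequality. Since $\Lambda\geq|k|$, estimate \eqref{eq:master} follows from \eqref{eq:MX}.

\subsection{Proof of Theorem \ref{thm:dir}}
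On $\partial E$ we have $u=0$ and $Du=(D^\eta u)\eta$. Hence $\Gamma=\mathcal F=0$ and $b=(\omega\cdot\eta)|D^\eta u|^2$, so \eqref{eq:master} is \eqref{eq:dir}.\qed

\subsection{Proof of Theorem \ref{thm:gen}}
Let $c=-\omega\cdot\eta\in[\beta,1]$ and $\xi=\omega\cdot D^\tau u+mu/r$, so that $Tu=\xi-cD^\eta u$ on $\partial E$. Then
\begin{align*}
  b&=-c|D^\eta u|^2+2\Re(\overline\xi\,D^\eta u)+c|D^\tau u|^2
  -c\left(k^2-V+m/r^2\right)|u|^2\\
  &\leq b_0-\frac\beta2|D^\eta u|^2-\beta k^2|u|^2,
  \qquad b_0:=\frac5\beta\left(|D^\tau u|^2+\Big(\frac{m^2}{r^2}+V_+\Big)|u|^2\right).
\end{align*}
Thus $b_+\leq b_0$ and $\frac\beta2|D^\eta u|^2+\beta k^2|u|^2\leq b_-+b_0$. Since also $\Gamma\leq\int_{\partial E}b_0$, estimate \eqref{eq:master} gives \eqref{eq:gen}.\qed

\subsection{Rough data}\label{subsec:rough}
It remains to justify the integrations by parts under (R1), (R2). This step is not needed for smooth data, and it is not written out in \cite{BFRV}.

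The proof of \eqref{eq:errors} does not use Lemma \ref{lem:mono}. It shows that all terms of $w_Rg$ are integrable, except perhaps the nonnegative term $w_R(\partial_rV)_-|u|^2$, to which monotone convergence and Tonelli's theorem apply. Also $V_+\leq r^{-2}$. For $n=3$, this follows by averaging
\begin{equation*}
  V(r\omega)\leq V_+(s\omega)+\int_s^r(\partial_rV)_+(\rho\omega)\,d\rho
\end{equation*}
over $s\in(r/2,r)$. Hence $V$ is bounded near $\partial E$, and $\Delta_Au\in L^2_{\rm loc}(E\setminus\{0\})$.

\smallskip
{\bf The identities in $E\setminus\{0\}$.}
Formulas \eqref{eq:square} and \eqref{eq:pot} hold along almost every ray. For $A\in L^2_{\rm loc}$, smooth compactly supported functions are dense in $\{v\in L^2(\R^n):Dv\in L^2\}$ \cite[Theorem 7.22]{LL}. So we may test the equation against any such $v$ with compact support in $E\setminus\{0\}$. Let $\zeta\in C_c^\infty(E\setminus\{0\})$ be real. The choice $v=\zeta u$ gives \eqref{eq:green}.

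For \eqref{eq:rellich} we use difference quotients along dilations, as in proofs of the virial theorem (compare \cite{AHK}). Put
\begin{gather*}
  \Pi_tv(x)=e^{-i\theta_t(x)}v(e^tx),\\
  \theta_t(x)=\int_0^te^sx\cdot A(e^sx)\,ds,\qquad
  a_t(x)=\int_0^te^s(rB_\tau)(e^sx)\,ds.
\end{gather*}
From $\nabla(x\cdot A)=A+(x\cdot\nabla)A-rB_\tau$ we get $\nabla\theta_t=e^tA(e^tx)-A(x)-a_t$. Therefore
\begin{equation*}
  \partial_t\Pi_tu=\Pi_t(x\cdot Du),\qquad D\Pi_tu=e^t\Pi_tDu+ia_t\Pi_tu.
\end{equation*}
Test the equation against $\zeta(\Pi_tu-\Pi_{-t}u)/t$, take real parts, and let $t\to0$. We have $(\Pi_tu-\Pi_{-t}u)/t\to2x\cdot Du$ in $L^2_{\rm loc}$. Next, $t^{-1}a_t\Pi_tu\to rB_\tau u$ in $L^1_{\rm loc}$, and also weakly in $L^2_{\rm loc}$. Indeed, it is bounded there, because $a_t/t$ is locally bounded in $L^2_rL^\infty$ and $\int_{S_s}|u|^2$ is locally bounded in $s$. Finally, changing $x$ to $e^tx$ in the term with $\Pi_{-t}$, we see that the part quadratic in $Du$ which does not involve $\nabla\zeta$ is
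\begin{equation*}
  \Re\int\frac{e^t\zeta(x)-e^{(n-1)t}\zeta(e^tx)}t\,Du\cdot\overline{\Pi_tDu}
  \ \longrightarrow\ \int\big((2-n)\zeta-x\cdot\nabla\zeta\big)|Du|^2.
\end{equation*}
The limit identity is \eqref{eq:rellich} tested against $\zeta$.

\smallskip
{\bf The divergence theorem.}
Cutoffs at the origin and at infinity contribute nothing in the limit, because $|J|/r$ and $|u||Du|/r$ are integrable. Near $\partial E$, use a partition of unity and coordinates $(x',z)$, $z=x_n-\gamma(x')$, in which $E=\{z>0\}$ with $\gamma$ Lipschitz. Cutoffs at height $z\sim h$ produce the stated boundary terms as $h\to0$, provided that the functions $F$ involved attain their boundary values $F_0$ in the sense that
\begin{equation*}
  \frac1h\int_{0<z<h}|F(x',z)-F_0(x')|^2\longrightarrow0.
\end{equation*}
For $u$ and $\nabla u$, which lie in $H^\sigma$ for some $\sigma\in(\frac12,1)$, this is the trace embedding $H^\sigma\subset C_zL^2_{x'}$. In Theorem \ref{thm:gen} it then holds for $Au$ and $Vu$ by the hypothesis on $A,V$.

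In Theorem \ref{thm:dir}, $u$ and $Vu$ have boundary value zero, and $\nabla_{x',z}u$ has a boundary value of the form $(0,\psi)$. For $\psi_0\in C_c^\infty$, let $v=u-z\psi_0(x')$. Applying (R1) and Poincar\'e's inequality to $v$, cut off at height $2h$, we get
\begin{equation*}
  \frac1h\int_{0<z<h}|Au|^2
  \lesssim h\int_{0<z<h}|A\psi_0|^2+\frac1h\int_{0<z<2h}|\nabla_{x',z}v|^2
  \longrightarrow2\|\psi-\psi_0\|_{L^2}^2.
\end{equation*}
The implicit constant is independent of $h$ and $\psi_0$, and the limit is arbitrarily small. So $Au$ has boundary value zero, and $Du=(D^\eta u)\eta$ on $\partial E$, as used above.

\end{document}
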